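\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\mF{{\mathbb F}}
\def\mZ{{\mathbb Z}}

\begin{document}
\title[Isomorphism of association schemes]{Testing isomorphism of association schemes\\ is as hard as testing isomorphism of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the Graph Isomorphism Problem reduces in polynomial time to its restriction to each of the following classes: symmetric association schemes with five classes, connected regular graphs with four distinct eigenvalues, and $n$-vertex graphs that the Weisfeiler--Leman algorithm of dimension $n^{c/\log\log n}$ does not distinguish from a circulant graph.
\end{abstract}

\maketitle

\section{Introduction}
The symmetry of a graph can be expressed by a group or by counting conditions. A graph is {\it circulant} if it is a Cayley graph over a cyclic group. The counting conditions that hold in the presence of such a group are usually stated in terms of association schemes or of the Weisfeiler--Leman algorithm, and we use both.\medskip

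A {\it symmetric association scheme with $s$ classes} on a finite set $\Omega$ is a partition of $\Omega^2$ into nonempty symmetric relations $R_0,\ldots,R_s$ such that $R_0$ is the diagonal and the {\it intersection number}
$$
|\{\gamma\in\Omega:\ (\alpha,\gamma)\in R_i,\ (\gamma,\beta)\in R_j\}|,\qquad (\alpha,\beta)\in R_h,
$$
depends only on $i$, $j$, and $h$. An isomorphism of schemes is a bijection taking one partition to the other. The schemes with two classes correspond to strongly regular graphs.\medskip

The $k$-dimensional Weisfeiler--Leman algorithm refines a coloring of the $k$-tuples of vertices of a graph by counts of the same kind~\cite{CFI}. Two graphs are said to be {\it $k$-equivalent} if this algorithm does not distinguish them. If $k\ge 2$, then a graph that is $k$-equivalent to a circulant graph generates a scheme with the intersection numbers of a circulant scheme. We are concerned with the following problem.\medskip

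{\bf Scheme Isomorphism.} {\it Given two association schemes with the same intersection numbers, decide whether they are isomorphic.}\medskip

When the regularity comes from a cyclic group, isomorphism testing is easy. Polynomial-time algorithms for circulant graphs are due to Evdokimov and Ponomarenko~\cite{EP04} and to Muzychuk~\cite{M04}. The first of them needs no group as input: it starts from the scheme generated by the graph. Muzychuk and Ponomarenko~\cite{MP} extended the polynomial bound to all relational structures and hypergraphs with a given regular cyclic group of automorphisms. It is also known that two $k$-equivalent circulant graphs of order $n$ are isomorphic already for some $k=O(\log n)$~\cite{WP}.

Regularity can help even without a group. An $n^{O(\log\log n)}$ algorithm for strongly regular graphs was recently proposed in~\cite{DGMN}, whereas Babai's quasipolynomial bound for all graphs~\cite{B16} has so far been lowered only to $n^{O(\log n/(\log\log n)^{1/6})}$~\cite{HJ}.

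One may therefore ask whether enough regularity always makes the problem easier. A class of objects is called {\it isomorphism complete} if the Graph Isomorphism Problem has a polynomial-time many-one reduction to the isomorphism problem for this class. Regular graphs and block designs have long been known to be isomorphism complete~\cite{ZKT,CC}. We know of no earlier result of this type for association schemes. Our first theorem shows that graphs can have all the regularity of a circulant graph, up to a very high dimension, and still be as hard as arbitrary graphs.

\begin{theorem}\label{t1}
There are a constant $c>0$ and a polynomial-time algorithm which, given graphs $H$ and $H'$, constructs a cyclic group $C$ of order $n$, a Cayley graph $X_0$ over $C$, and graphs $X$ and $X'$ with vertex set $C$ such that
\begin{enumerate}
\item[{\rm (1)}] $X\cong X'$ if and only if $H\cong H'$,
\item[{\rm (2)}] $X$ and $X'$ are $k$-equivalent to $X_0$ for all $k\le n^{c/\log\log n}$.
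\end{enumerate}
The same is true with an elementary abelian group $C$ and with the bound $k\le n^c$.
\end{theorem}

Theorem~\ref{t1} is proved in Section~\ref{s2}. The graph $X$ is obtained from $X_0$ by twisting some cells of a multidimensional grid, and the positions of the twisted cells form the incidence matrix of $H$. The twists are invisible to counting. However, there are so few of them that they can be recovered from the isomorphism class of~$X$. For a three-dimensional grid with four points over each cell, the same idea settles the complexity of Scheme Isomorphism.

\begin{theorem}\label{t2}
The class of symmetric association schemes with five classes is isomorphism complete.
\end{theorem}

The two schemes produced by the reduction have the same intersection numbers, which are those of a Cayley scheme over an elementary abelian $2$-group. The theorem holds whether or not isomorphisms are required to preserve the numbering of the relations. Merging two of the relations gives the following statement.

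\begin{theorem}\label{t3}
The class of connected regular graphs with exactly four distinct eigenvalues is isomorphism complete. This remains true if the least eigenvalue is required to be~$-3$.
\end{theorem}

A connected regular graph with at most three distinct eigenvalues is complete or strongly regular. Thus, by the bound of~\cite{DGMN}, the number four in Theorem~\ref{t3} cannot be decreased unless the isomorphism of all graphs can be tested in time $n^{O(\log\log n)}$. Our method leaves open the schemes with three or four classes. It also does not decide the complexity of the isomorphism problem for vertex-transitive graphs, or for Cayley graphs over arbitrary abelian groups.\medskip

Several ingredients of the proofs are known. Parity twists are due to Cai, F\"urer, and Immerman~\cite{CFI}, and the Shrikhande graph~\cite{S} is an early example of a twist that preserves intersection numbers. Twists were used for coherent configurations in~\cite{EP99}, and for the Weisfeiler--Leman dimension of circulant graphs in~\cite{WRP}. Lemma~\ref{game} adapts the argument of Grigoriev~\cite{G} and Schoenebeck~\cite{Sch} for expanding systems of linear equations. In the construction of~\cite{CFI} over a connected graph, only the total parity of the twists matters. Here each variable is shared by a whole line of the grid, and this leaves room to encode an arbitrary graph.\medskip

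For the standard facts on schemes and Hamming graphs, see~\cite{BCN}. We adopt the following conventions.\medskip

Graphs are finite, simple, and undirected; logarithms are to the base $2$.

The image of $x$ under a map $\pi$ is denoted by $x^\pi$.

The subsets of a finite set $\Lambda$ are identified with the vectors of $\mF_2^\Lambda$.

For $\sigma:\Lambda\to\mF_2$ and $U\subseteq\Lambda$, we put $\sigma(U)=\sum_{x\in U}\sigma(x)$. In this way, the functions on $\Lambda$ are identified with the linear forms on $\mF_2^\Lambda$.

\section{Proof of Theorem~\ref{t1}}\label{s2}

\subsection{}\label{grid}
Let $d\ge 3$, and let $B_i$ be an abelian group of order $m_i\ge 3$, $i=1,\ldots,d$. We call
$$
B=B_1\times\cdots\times B_d
$$
a {\it grid}, its elements {\it cells}, and the cosets of $B_i$ {\it lines of direction $i$}. The distance between two cells is the number of coordinates in which they differ. Cells at distance~$1$ are said to be collinear. Any set of pairwise collinear cells lies on a line.

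A {\it collineation} is a permutation $\pi$ of $B$ that preserves collinearity. It preserves distances and takes lines to lines. Suppose that $\pi$ takes the line $B_i$ to a line of direction $j$. Two cells have the same $i$th coordinate if and only if they have the same nearest cell on a given line of direction $i$. Therefore,
$$
x_i=y_i\quad\Leftrightarrow\quad (x^\pi)_j=(y^\pi)_j.
$$
Thus $\pi$ is given by a permutation $i\mapsto j$ of the directions together with bijections $B_i\to B_j$.\medskip

A {\it twist} is a function $\tau:B\to\mF_2$. Twists $\tau$ and $\tau'$ are called {\it similar} if there exist a collineation $\pi$ and an $\mF_2$-valued function $\sigma$ on the lines such that
\begin{equation}\label{sim}
\tau'(x^\pi)=\tau(x)+\sum_{\ell\ni x}\sigma(\ell),\qquad x\in B.
\end{equation}

Let $H$ be a graph with $a$ vertices, $b$ edges, and no isolated vertices. Assume that
\begin{equation}\label{size}
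1<a<b\quad\text{and}\quad m_1,m_2>4b.
\end{equation}
Identify the vertices of $H$ with distinct elements of $B_1$, and its edges with distinct elements of $B_2$, in an arbitrary way. Denote by $\tau_H$ the characteristic function of the set
$$
T_H=\{(v,e,0,\ldots,0):\ v\ \text{is an end of the edge}\ e\}.
$$
Note that $|T_H|=2b$.

\begin{lemma}\label{code}
Let $H$ and $H'$ be graphs as above, with the same $a$ and $b$. Then:
\begin{enumerate}
\item[{\rm (1)}] if $H\cong H'$, then $T_H$ is taken to $T_{H'}$ by a pair of permutations of $B_1$ and $B_2$,
\item[{\rm (2)}] if $\tau_H$ and $\tau_{H'}$ are similar, then $H\cong H'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. To prove part (2), let $\pi$ and $\sigma$ satisfy~\eqref{sim} for $\tau=\tau_H$ and $\tau'=\tau_{H'}$. Put $T=T_H$ and $T'=(T_{H'})^{\pi^{-1}}$. By a {\it box} we mean a product of two-element subsets of the $B_i$. A line meets a box in zero or two cells. Hence, summing~\eqref{sim} over a box $D$, we obtain
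\begin{equation}\label{box}
|D\cap T|\equiv|D\cap T'|\pmod 2.
\end{equation}

Call a direction $i$ long if $m_i>4b$, and short otherwise. The directions $1$ and $2$ are long, and $\pi$ takes short directions to short ones. So each short coordinate is constant on $T$ and constant on $T'$. For every short $i$, choose a two-element set $D_i\subseteq B_i$ containing both constants.

Let $\overline T$ and $\overline T{}'$ be the projections of $T$ and $T'$ to the long coordinates; the projection is injective on each of the two sets. We claim that $\overline T=\overline T{}'$. Suppose that $y$ belongs to exactly one of them. Since $|T\cup T'|\le 4b$, for every long $i$ there is $w_i\in B_i$ which is not the $i$th coordinate of any cell of $T\cup T'$. Put $D_i=\{y_i,w_i\}$. Then the box $D_1\times\cdots\times D_d$ meets one of the sets $T$, $T'$ in a single cell and misses the other. This contradicts~\eqref{box} and proves the claim.

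On each of the sets $T_H$ and $T_{H'}$, the coordinates take $a,b,1,\ldots,1$ distinct values, respectively. By the claim, the first two coordinates also take $a$ and $b$ values on $T'$. As $1<a<b$, it follows that $\pi$ fixes the directions $1$ and $2$. By the claim again, the permutations of $B_1$ and $B_2$ induced by $\pi$ take the incidence relation of $H$ to that of $H'$. Thus $H\cong H'$.
\end{proof}

\subsection{}
For the rest of this section, $d\ge 4$ is even and
$$
Q=\mZ_{q_1}\times\cdots\times\mZ_{q_d},
$$
where all $q_i\ge 5$ are odd. Given a twist $\tau$, define a graph $X(\tau)$ on $B\times Q$. The vertices $(x,u)$ and $(y,v)$ are joined
\begin{itemize}
\item by an {\it outer} edge if $x\ne y$, the cells $x$ and $y$ lie on a line of direction $i$, and $u_i=v_i$,
\item by an {\it inner} edge if $x=y$, $v-u\in\{1,-1\}^d$, and the number of entries $-1$ in $v-u$ has parity $\tau(x)$.
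\end{itemize}
The second condition is symmetric because $d$ is even. For the zero twist, both conditions depend only on $(y-x,v-u)$. So $X(0)$ is a Cayley graph over $B\times Q$. We say that the vertex $(x,u)$ lies over the cell $x$.

\begin{lemma}\label{rec}
If $X(\tau)\cong X(\tau')$, then $\tau$ and $\tau'$ are similar.
\end{lemma}
\begin{proof}
Let $f$ be an isomorphism from $X(\tau)$ to $X(\tau')$. Every outer edge lies in a triangle, since $m_i\ge 3$. An inner edge $\{(x,u),(x,v)\}$ lies in none. Indeed, a common neighbor over $x$ would give an equality $\pm1\pm1=\pm1$ in $\mZ_{q_1}$, and a common neighbor over another cell would give $u_i=v_i$ for some $i$. Thus $f$ preserves the types of the edges.

The inner edges over a cell form a Cayley graph over $Q$. Let $e_1,\ldots,e_d$ be the standard generators of $Q$. Since $d\ge 3$, for $i\ne j$ each of $2e_i+2e_j$ and $2e_i-2e_j$ is a difference of two elements of the connection set. The subgroup generated by this set therefore contains all $4e_i$, and so equals $Q$. Hence the sets $\{x\}\times Q$ are the components of the graph of inner edges, and $f$ induces a permutation $\pi$ of the cells. Two of these sets are joined by an edge exactly when the cells are collinear. So $\pi$ is a collineation.

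Let $\ell$ be a line of direction $i$, and let $j$ be the direction of $\ell^\pi$. The outer edges with both ends over $\ell$ form a graph whose components are the sets
$$
\{(x,u):\ x\in\ell,\ u_i=t\},\qquad t\in\mZ_{q_i}.
$$
Thus $f$ induces a bijection $\mZ_{q_i}\to\mZ_{q_j}$. Two components are joined by an inner edge if and only if their labels differ by $\pm1$. So this bijection is an isomorphism of cycles, and has the form
$$
t\mapsto(-1)^{\sigma(\ell)}t+c_\ell
$$
for some $\sigma(\ell)\in\mF_2$ and some $c_\ell$. Now take an inner edge over $x$. The difference of the ends of its image is obtained from the difference of its own ends by permuting the entries and multiplying them by the signs $(-1)^{\sigma(\ell)}$, $\ell\ni x$. Counting the entries~$-1$ gives~\eqref{sim}.
\end{proof}

\subsection{}
We now show that counting does not detect the twist. For $U\subseteq B$, denote by $\partial U$ the set of lines that meet $U$ in an odd number of cells. The map $\partial$ is linear over $\mF_2$.

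\begin{lemma}\label{exp}
If $|U|\le 2^{d-1}$, then $|\partial U|\ge|U|$.
\end{lemma}
\begin{proof}
We may assume that $U\ne\varnothing$. Let $\xi=(\xi_1,\ldots,\xi_d)$ be a uniformly random cell of $U$, and let $p_i$ be the probability that the line $\xi+B_i$ contains another cell of $U$. Given all $\xi_j$ with $j\ne i$, the cell $\xi$ is uniform on the intersection of this line with $U$. Therefore, writing $\mathsf H$ for the Shannon entropy, we have
$$
\sum_{i=1}^d p_i\le\sum_{i=1}^d\mathsf H(\xi_i\mid\xi_j,\ j\ne i)
\le\sum_{i=1}^d\mathsf H(\xi_i\mid\xi_j,\ j<i)=\log|U|\le d-1.
$$
The number of lines meeting $U$ in exactly one cell equals $|U|\sum_i(1-p_i)$, which is at least $|U|$.
\end{proof}

Recall the bijective game with $r$ pairs of pebbles on two graphs of the same order. The board is initially empty. In each round, Spoiler picks up a pair of pebbles, Duplicator names a bijection $f$ between the vertex sets, and Spoiler puts the pair on $\alpha$ and $\alpha^f$ for a vertex $\alpha$ of his choice. Duplicator wins if the pebbled pairs define an isomorphism of induced subgraphs after every round. For $r\ge 2$, she has a winning strategy if and only if the graphs are $(r-1)$-equivalent~\cite{CFI,H}.

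\begin{lemma}\label{game}
If $(k+1)d\le 2^{d-2}$, then $X(\tau)$ is $k$-equivalent to $X(0)$ for every twist~$\tau$.
\end{lemma}
\begin{proof}
Put $r=k+1$. For a set $S$ of at most $r$ cells, let $\Lambda(S)$ be the set of lines meeting $S$, and let
$$
\cU(S)=\{U\subseteq B:\ |U|\le 2^{d-1},\ \partial U\subseteq\Lambda(S)\}.
$$
By Lemma~\ref{exp}, every $U\in\cU(S)$ satisfies
$$
|U|\le|\Lambda(S)|\le rd\le 2^{d-2}.
$$
It follows that $\cU(S)$ is closed under addition, i.e., is a subspace of $\mF_2^B$. By the same lemma, $\partial$ is injective on it. Hence $\partial U\mapsto\tau(U)$ is a well-defined linear form $\lambda_S$ on the subspace $\partial\,\cU(S)$ of $\mF_2^{\Lambda(S)}$.

Call a function $\sigma:\Lambda(S)\to\mF_2$ {\it admissible} for $S$ if, as a linear form, it extends $\lambda_S$. The empty function is admissible for $S=\varnothing$. Let $S\subseteq S'$ and $|S'|\le r$. Clearly, a function admissible for $S'$ restricts to a function admissible for $S$. Conversely, every $\sigma$ admissible for $S$ extends to a function admissible for $S'$. Indeed,
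$$
\mF_2^{\Lambda(S)}\cap\partial\,\cU(S')=\partial\,\cU(S).
$$
So the forms $\sigma$ and $\lambda_{S'}$ agree on the intersection of their domains, and therefore have a common extension.

Let $\sigma$ be admissible for $S$. Define a permutation $f_\sigma$ of $S\times Q$ by
$$
(x,u)\mapsto(x,u'),\qquad u'_i=(-1)^{\sigma(\ell_i)}u_i,
$$
where $\ell_i$ is the line of direction $i$ through $x$. It preserves the outer edges. For $x\in S$, we have $\{x\}\in\cU(S)$, and hence $\sum_{\ell\ni x}\sigma(\ell)=\tau(x)$. So $f_\sigma$ takes the inner edges of $X(\tau)$ over $x$ onto those of $X(0)$. Thus $f_\sigma$ is an isomorphism between the subgraphs of $X(\tau)$ and $X(0)$ induced on $S\times Q$.

Duplicator maintains the following condition: if $S$ is the set of cells under the pebbles, then for some $\sigma$ admissible for $S$, the map $f_\sigma$ takes each pebbled vertex of $X(\tau)$ to its partner. When Spoiler picks up a pair, she restricts $\sigma$ to the lines through the remaining set $S$, which has at most $r-1$ cells. For each cell $x$, she chooses an extension $\sigma_x$ of $\sigma$ admissible for $S\cup\{x\}$. She then names the bijection that coincides with $f_{\sigma_x}$ on $\{x\}\times Q$ for every $x$. If Spoiler puts the pebbles over $x$, then the condition holds with $\sigma_x$ in place of $\sigma$. So this strategy is winning.
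\end{proof}

\subsection{Proof of Theorem~\ref{t1}}\label{prep}
If $H$ and $H'$ differ in the number of vertices or edges, replace them by the path and the star on four vertices. So we may assume that these numbers are equal. Adding to each graph a vertex adjacent to all the others does not affect whether the graphs are isomorphic. After doing this a constant number of times, we may assume that both graphs have $a$ vertices, $b$ edges, and no isolated vertices, that $1<a<b$, and that $b$ exceeds any prescribed constant.

Let $d$ be the largest even number with $d^d\le b$. Then $d\ge 4$ and
$$
d=\Theta(\log b/\log\log b).
$$
Take for $m_3,\ldots,m_d,q_1,\ldots,q_d$ the first $2d-2$ primes greater than $3$. Each of them is at most $(2d)^2\le d^3\le b$, and their product is at most $d^{6d}\le b^6$. Take for $m_1$ and $m_2$ two distinct primes between $4b$ and $16b$, and put $B_i=\mZ_{m_i}$ for all $i$. All the chosen primes are distinct. So the group $C=B\times Q$ is cyclic, and its order satisfies
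$$
b\le n\le 256\,b^8.
$$
Condition~\eqref{size} holds, and the graphs
$$
X_0=X(0),\qquad X=X(\tau_H),\qquad X'=X(\tau_{H'})
$$
can be constructed in polynomial time.

If $H\cong H'$, then the permutations from Lemma~\ref{code}(1), together with the identity on the other coordinates of $B\times Q$, give an isomorphism from $X$ to $X'$. If $X\cong X'$, then $H\cong H'$ by Lemmas~\ref{rec} and~\ref{code}(2). This proves statement~(1). Statement~(2) follows from Lemma~\ref{game}, because $d=\Theta(\log n/\log\log n)$.

For the elementary abelian case, let $d$ be the least even number with $5^d>4b$, and put
$$
B_1=B_2=Q=\mZ_5^d,\qquad B_3=\cdots=B_d=\mZ_5.
$$
Then $n=5^{4d-2}\le(100\,b)^4$ and $d=\Theta(\log n)$, and the same argument applies.\qed

\section{Proofs of Theorems~\ref{t2} and~\ref{t3}}

In this section, $B$ is a grid with $d=3$ and $m_1=m_2=m_3=m\ge 5$. Let $\tau$ be a twist. A {\it point} over a cell $x$ is a pair $(x,u)$, where $u$ is an $\mF_2$-valued function on the three lines through $x$ such that
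\begin{equation}\label{pt}
\sum_{\ell\ni x}u(\ell)=\tau(x).
\end{equation}
There are four points over each cell, and $4m^3$ points in total. Points $(x,u)$ and $(y,v)$ {\it agree} on a line $\ell$ if $x,y\in\ell$ and $u(\ell)=v(\ell)$. Two distinct points over the same cell agree on exactly one line.

Denote by $\cX(\tau)$ the partition of the pairs of points into the diagonal $R_0$ and the following relations:
\begin{itemize}
\item[$R_1$:] the points are distinct and their cells are equal,
\item[$R_2$:] the cells are collinear and the points agree on the common line,
\item[$R_3$:] the cells are collinear and the points do not agree on the common line,
\item[$R_4$:] the cells are at distance $2$,
\item[$R_5$:] the cells are at distance $3$.
\end{itemize}
Denote by $Y(\tau)$ the graph with adjacency relation $R_1\cup R_2$. Thus two distinct points are adjacent if and only if they agree on some line, and then this line is unique. Note that $\cX(0)$ is a Cayley scheme over $B\times\mZ_2^2$.

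\begin{lemma}\label{sch}
The partition $\cX(\tau)$ is a symmetric association scheme with five classes. Its intersection numbers do not depend on $\tau$.
\end{lemma}
\begin{proof}
Let $\tau'$ be any twist, possibly equal to $\tau$. Take points $\alpha=(x,u)$ and $\beta=(y,v)$ of $\cX(\tau)$, and points $\alpha'=(x',u')$ and $\beta'=(y',v')$ of $\cX(\tau')$. Assume that the pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ have the same {\it type}, i.e., belong to relations with the same number. It suffices to find a bijection $f$ between the two point sets such that for every $\gamma$, the pairs $(\alpha,\gamma)$ and $(\gamma,\beta)$ have the same types as $(\alpha',\gamma^f)$ and $(\gamma^f,\beta')$, respectively.

The distance between $x$ and $y$ equals that between $x'$ and $y'$. So there is a collineation $\pi$ with $x^\pi=x'$ and $y^\pi=y'$. If $(\alpha,\beta)\in R_1$, we choose $\pi$ so that it also takes the line on which $\alpha$ and $\beta$ agree to the line on which $\alpha'$ and $\beta'$ agree. In all cases,
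$$
u(\ell)+v(\ell)=u'(\ell^\pi)+v'(\ell^\pi)
$$
for every line $\ell$ containing both $x$ and $y$. Hence the formulas
$$
\sigma(\ell)=u(\ell)+u'(\ell^\pi)\quad\text{for }\ell\ni x,\qquad
\sigma(\ell)=v(\ell)+v'(\ell^\pi)\quad\text{for }\ell\ni y
$$
define a function $\sigma$ on the lines meeting $\{x,y\}$.

For every cell $z$, there is a function $\sigma_z$ on the lines through $z$ which coincides with $\sigma$ wherever both are defined, and satisfies
$$
\sum_{\ell\ni z}\sigma_z(\ell)=\tau(z)+\tau'(z^\pi).
$$
Indeed, for $z\in\{x,y\}$ this follows from~\eqref{pt}. For any other $z$, one of the three lines through $z$ contains neither $x$ nor $y$, and the value on this line is at our disposal. Now put
$$
(z,w)^f=(z^\pi,w'),\qquad w'(\ell^\pi)=w(\ell)+\sigma_z(\ell).
$$
Then $f$ is a bijection from the points of $\cX(\tau)$ to the points of $\cX(\tau')$. By construction, a point $\gamma$ agrees with $\alpha$ on a line $\ell$ if and only if $\gamma^f$ agrees with $\alpha'$ on $\ell^\pi$, and the same holds for $\beta$ and $\beta'$. The type of a pair of points is determined by the distance between their cells and the number of lines on which they agree. Thus $f$ is as required.
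\end{proof}

\begin{lemma}\label{spec}
The graph $Y(\tau)$ is connected and regular, and its distinct eigenvalues are
$$
6m-3,\quad 4m-3,\quad 2m-3,\quad -3.
$$
\end{lemma}
\begin{proof}
Let $N$ be the $\{0,1\}$-matrix with rows indexed by the points $(x,u)$ and columns indexed by the pairs $(\ell,t)$, where $\ell$ is a line and $t\in\mF_2$. Its entry is $1$ if and only if $x\in\ell$ and $u(\ell)=t$. The adjacency matrix of $Y(\tau)$ is $NN^T-3I$. Each row of $N$ contains three ones and each column contains $2m$ ones. So the graph is regular of degree $6m-3$.

Two distinct columns $(\ell,t)$ and $(\ell',t')$ have inner product $1$ if the lines $\ell$ and $\ell'$ are distinct and intersect, and $0$ otherwise. Therefore,
$$
N^TN=2mI+L\otimes J,
$$
where $L$ is the adjacency matrix of the intersection graph of the lines, and $J$ is the all-one matrix of order $2$. The eigenvalues of $J$ are $0$ and $2$. So $N^TN$ is conjugate to the direct sum of the matrices $2mI$ and
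$$
2(mI+L)=2M^TM,
$$
where $M$ is the cell-line incidence matrix of the grid. The matrix $MM^T-3I$ is the adjacency matrix of the Hamming graph $H(3,m)$. Hence the nonzero eigenvalues of $M^TM$ are $3m$, $2m$, and $m$, and the first of them is simple.

It follows that the nonzero eigenvalues of $NN^T$ are $6m$, $4m$, and $2m$. The first of them is simple, so $Y(\tau)$ is connected. Finally, $NN^T$ is singular, because $N$ has $4m^3$ rows and only $6m^2$ columns.
\end{proof}

\begin{lemma}\label{rec2}
If $\cX(\tau)\cong\cX(\tau')$, then $Y(\tau)\cong Y(\tau')$. If $Y(\tau)\cong Y(\tau')$, then $\tau$ and $\tau'$ are similar.
\end{lemma}
\begin{proof}
The valencies of $R_1,\ldots,R_5$ are
$$
3,\quad 6(m-1),\quad 6(m-1),\quad 12(m-1)^2,\quad 4(m-1)^3.
$$
Since $m\ge 5$, only the second and the third of them coincide. The relation $R_2$ contains triangles. The relation $R_3$ does not, because three pairwise collinear cells lie on one line, and a point takes one of only two values on it. Thus an isomorphism of the schemes preserves the number of each relation. This proves the first statement.

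Let $f$ be an isomorphism from $Y(\tau)$ to $Y(\tau')$. Consider an edge whose ends agree on the line $\ell$. All their common neighbors lie over $\ell$. If the edge belongs to $R_1$, then there are two of them over each cell of $\ell$, i.e., $2m$ in total. If it belongs to $R_2$, then there is one over the cell of each end and two over every other cell of $\ell$, i.e., $2m-2$ in total. Hence $f$ preserves $R_1$ and $R_2$. So it induces a permutation $\pi$ of the cells, and $\pi$ is a collineation.

For each line $\ell$, the restriction of $R_2$ to the points over $\ell$ has two components, given by $u(\ell)=0$ and $u(\ell)=1$. Consequently, there is $\sigma(\ell)\in\mF_2$ such that
$$
u'(\ell^\pi)=u(\ell)+\sigma(\ell)
$$
whenever $x\in\ell$ and $(x,u)^f=(x^\pi,u')$. Summing over the three lines through $x$ and using~\eqref{pt}, we obtain~\eqref{sim}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t2}.}
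Let $H$ and $H'$ be graphs, prepared as in the first paragraph of Subsection~\ref{prep}. Let $m$ be the least power of $2$ greater than $4b$, and let $B_1=B_2=B_3$ be elementary abelian of order $m$. By Lemma~\ref{sch}, $\cX(\tau_H)$ and $\cX(\tau_{H'})$ are symmetric schemes with five classes and with the intersection numbers of $\cX(0)$. They have at most $4(8b)^3$ points and can be constructed in polynomial time.

If $H\cong H'$, then the permutations from Lemma~\ref{code}(1) induce an isomorphism of these schemes that preserves the numbering of the relations. Conversely, if the schemes are isomorphic, then $H\cong H'$ by Lemmas~\ref{rec2} and~\ref{code}(2).\qed\medskip

\noindent{\bf Proof of Theorem~\ref{t3}.}
Keep the notation of the previous proof. By Lemma~\ref{spec}, the graphs $Y(\tau_H)$ and $Y(\tau_{H'})$ are connected and regular, and have four distinct eigenvalues, the least of which is $-3$. If $H\cong H'$, then the above isomorphism of the schemes is an isomorphism of these graphs. The converse follows from Lemmas~\ref{rec2} and~\ref{code}(2).\qed

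\end{document}
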